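\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[pdfpagemode=UseNone,pdfstartview=FitH]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\w}[1]{\widetilde{#1}}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{\bf A sharp multiplicity threshold for critical equations with superposed Hartree-type nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

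\begin{document}
\maketitle

\begin{abstract}
We consider elliptic equations in $\R^N$, $N\ge3$, with a superposition of repulsive Hartree terms and right-hand side $\lambda|u|^{q-2}u+\eta|u|^{r-2}u+|u|^{2^*-2}u$, where $q$ is the exponent singled out by scaling and $q<r<2^*$. Marinho and Perera found any prescribed finite number of radial solutions when $\eta$ is large. We determine exactly when the radial solutions form an unbounded set. For $\eta>0$ this happens if and only if $r>2^*-1$, whatever the values of $\lambda$ and $\eta$. For $\eta=0$ it happens if and only if $\lambda>0$ and $q>2^*-1$. In these cases there are infinitely many radial solutions, with energies tending to infinity; the conditions on the exponents are automatic when $N\ge6$. The results cover the whole range $q<2^*$. We also obtain a solution for every $\lambda>0$ outside the radial spectrum when $q\ge N/(N-2)$, which includes the Schr\"odinger--Poisson--Slater equation in $\R^3$, and we prove nonexistence for small $\lambda$ and $\eta$ when $r<N/(N-2)$.
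\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The zero-mass Schr\"odinger--Poisson--Slater equation
\begin{equation}\label{sps}
-\Delta u+\Big(\frac1{4\pi|x|}\star u^2\Big)u=f(u)\quad\text{in }\R^3
\end{equation}
is a mean-field model for electrons of density $u^2$. The convolution accounts for their electrostatic repulsion, and $f$ is a local substitute for the exchange interaction. Its variational setting was worked out by Ruiz \cite{Ru}, and Ianni and Ruiz \cite{IR} found infinitely many radial solutions for $f(u)=|u|^{r-2}u$, $3<r<6$. Mercuri, Moroz and Van Schaftingen \cite{MMV} built the corresponding function spaces for the general Hartree term $(I_\beta\star|u|^p)|u|^{p-2}u$. Here $I_\beta(x)=A_\beta|x|^{\beta-N}$ is the Riesz potential of order $\beta\in(0,N)$, with its usual normalization.

Less is known when $f$ contains the critical power $|u|^{2^*-2}u$, $2^*=2N/(N-2)$. Positive solutions and ground states for \eqref{sps} were studied in \cite{LZH,LL}. Mercuri and Perera \cite{MePe} used scaling and the cohomological index to obtain finitely many solutions, either for a large subcritical perturbation or near an eigenvalue of a nonlinear eigenvalue problem. Results of this type for other kernels and powers are due to Perera and Silva \cite{PS} and to Marinho, Mercuri and Perera \cite{MMP}.

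Marinho and Perera \cite{MaPe} then allowed a whole family of kernels, in the equation
\begin{equation}\label{P}
-\Delta u+\int\big(I_\beta\star|u|^{p_\beta}\big)|u|^{p_\beta-2}u\,d\mu(\beta)=\lambda|u|^{q-2}u+\eta|u|^{r-2}u+|u|^{2^*-2}u
\end{equation}
in $\R^N$, where
\[
p_\beta=1+\frac{\beta+2}{2\gamma},\qquad q=2+\frac2\gamma,\qquad \lambda\in\R,\qquad\eta\ge0,\qquad q<r<2^*.
\]
The exponents $p_\beta$ and $q$ are denoted by $q(\beta)$ and $q_\gamma$ in \cite{MaPe}. A number $\lambda$ is a {\sl radial eigenvalue} if
\begin{equation}\label{eig}
-\Delta u+\int\big(I_\beta\star|u|^{p_\beta}\big)|u|^{p_\beta-2}u\,d\mu(\beta)=\lambda|u|^{q-2}u
\end{equation}
has a nontrivial radial solution. Radial solutions are always understood to lie in the energy space $W$ recalled in Section \ref{sec2}, where they are the critical points of the energy functional $\Phi$.

\medskip
\noindent{\bf Standing assumptions.}
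\begin{itemize}
\item[$(A_1)$] $N\ge3$, and $\mu\ne0$ is a finite positive Borel measure concentrated on an interval $[a,b]\subset(0,N)$.
\item[$(A_2')$] $\gamma>(N-2)/2$, that is, $q<2^*$.
\item[$(A_3)$] $\mu((1,N))>0$.
\end{itemize}

Assume $(A_1)$, $(A_3)$ and the stronger condition
\begin{itemize}
\item[$(A_2)$] $\gamma>(N-2)(b+2)/4$.
\end{itemize}
The main theorem of \cite{MaPe} then gives $m$ pairs of radial solutions of \eqref{P} for $\eta>\eta_m(\lambda)$. For $\eta=0$, a second theorem there gives $m$ pairs when $\lambda$ is slightly below a minimax eigenvalue of multiplicity $m$. More recently, Perera \cite{Pe} treated $\eta=0$ for the Newtonian kernel, $N\ge4$, and a restricted range of powers. He obtained one radial solution for each $\lambda>0$ that is not an eigenvalue, and left the resonant case open. These multiplicity results rest on compactness below a fixed energy level, and they produce finitely many solutions for given parameters.

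We work at all energy levels. Our main result is the following.

\begin{theorem}\label{th1}
Assume $(A_1)$, $(A_2')$, $(A_3)$, and let $\lambda\in\R$, $\eta\ge0$, $r\in(q,2^*)$. The set of radial solutions of \eqref{P} is unbounded in $W$ if and only if
\begin{itemize}
\item[\rm(a)] $\eta>0$ and $r>2^*-1$, or
\item[\rm(b)] $\eta=0$, $\lambda>0$ and $q>2^*-1$.
\end{itemize}
In both cases \eqref{P} has a sequence of radial solutions $\pm u_j$ with $\Phi(u_j)\to\infty$.
\end{theorem}

If $\eta=0$ and $\lambda\le0$, the Pohozaev identity shows that $0$ is the only radial solution. Since $2^*-1\le2<q$ for $N\ge6$, the picture is particularly simple in those dimensions.

\begin{corollary}
Assume $(A_1)$, $(A_2')$, $(A_3)$ and $N\ge6$. Then \eqref{P} has infinitely many radial solutions whenever $\eta>0$ or $\lambda>0$, and no nontrivial one otherwise.
\end{corollary}

The other results are of interest below the threshold $2^*-1$. First, the theorem of Marinho and Perera holds without $(A_2)$.

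\begin{theorem}\label{th2}
Assume $(A_1)$, $(A_2')$, $(A_3)$, and let $\lambda\in\R$, $r\in(q,2^*)$, $m\ge1$. There is $\eta_m>0$ such that, for all $\eta\ge\eta_m$, equation \eqref{P} has $m$ pairs of radial solutions with distinct positive energies.
\end{theorem}

Next, the existence theorem of \cite{Pe} extends to superpositions, to all powers when $N\ge4$, and to $N=3$ when $q\ge3$.

\begin{theorem}\label{th3}
Assume $(A_1)$, $(A_2')$, $(A_3)$ and $q\ge N/(N-2)$. If $\lambda>0$ is not a radial eigenvalue, then \eqref{P} has a nontrivial radial solution for every $\eta\ge0$ and $r\in(q,2^*)$.
\end{theorem}

Finally, $\eta_m$ cannot in general be replaced by $0$ in Theorem \ref{th2}, even for $m=1$, and the bound on $q$ in Theorem \ref{th3} is optimal.

\begin{theorem}\label{th4}
Assume $(A_1)$, $(A_3)$, $N=3$ and $q<r<3$. There is $\delta>0$ such that \eqref{P} has no nontrivial radial solution when $|\lambda|+\eta\le\delta$.
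\end{theorem}

\begin{remark}[On the assumptions]
Condition $(A_2')$ only says that the interval $(q,2^*)$ is nonempty. If $\lambda\le0$, our proofs of Theorem \ref{th2} and of existence in case (a) do not use $(A_3)$. Case (b) includes the resonant values of $\lambda$. When neither (a) nor (b) holds, we bound the radial solutions but do not count them, apart from the statements above. In particular, the multiplicity near eigenvalues proved in \cite{MaPe} is superseded only when $q>2^*-1$. Nonradial solutions are not considered.
\end{remark}

\begin{example}
For $N=3$, $\mu=\delta_2$, $\gamma=2$, problem \eqref{P} is \eqref{sps} with
\[
f(u)=\lambda|u|u+\eta|u|^{r-2}u+u^5.
\]
If $5<r<6$, it has infinitely many radial solutions for all $\lambda\in\R$ and $\eta>0$. If $3<r\le5$ or $\eta=0$, its radial solutions form a bounded set. For each $\lambda>0$ outside the radial spectrum it has a nontrivial solution, also when $\eta=0$.
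\end{example}

The exponent $2^*-1$ is familiar from radial solutions of the local Brezis--Nirenberg problem \cite{BN} in a ball; see Jones \cite{Jo} and Atkinson, Brezis and Peletier \cite{ABP}. For existence we follow the strategy of Devillanova and Solimini \cite{DS}: solve subcritical problems, then rule out concentration by a local Pohozaev argument. Condition $(A_2)$ is avoided by means of Jeanjean's augmented functional \cite{Je}, in the symmetric form of \cite{HIT}. A sampling argument gives lower bounds for the minimax levels that are uniform up to the critical exponent. The necessity part of Theorem \ref{th1} comes from a one-sided local Pohozaev inequality, valid for every Riesz kernel, which bounds $|x|^{(N-2)/2}|u(x)|$ for all radial solutions at once.

\section{Superposed Coulomb--Sobolev spaces and scaling}\label{sec2}

Conditions $(A_1)$ and $(A_2')$ are in force from now on, and $(A_3)$ is mentioned when it is used. Constants may depend on $N,\mu,a,b,\gamma,r$, but never on $\beta\in[a,b]$. Put
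\[
\nu=\frac{N-2}2,\qquad s=2\gamma+2-N>0,\qquad\theta_\ell=N-\nu\ell,\qquad\omega=|S^{N-1}|.
\]
Thus $\theta_{2^*}=0$, $\theta_q=s/\gamma$, and $\theta_\ell<\nu$ exactly when $\ell>2^*-1$. Direct computation gives
\begin{equation}\label{exps}
q-p_\beta=\frac{s+N-\beta}{2\gamma},\quad N+\beta-2\nu p_\beta=\frac{\beta+2}2\,\theta_q,\quad q-\frac{2Np_\beta}{N+\beta}=\frac{\beta s}{\gamma(N+\beta)}.
\end{equation}

\subsection{The space and the energy}

For measurable $u$ let
\begin{gather*}
\phi_{\beta,u}=I_\beta\star|u|^{p_\beta},\qquad h_u=\int\phi_{\beta,u}|u|^{p_\beta-2}u\,d\mu,\qquad k_u=u\,h_u\ge0,\\
D_\beta(u)=\int_{\R^N}\phi_{\beta,u}|u|^{p_\beta}dx,\qquad D(u)=\int D_\beta(u)\,d\mu=\int_{\R^N}k_u\,dx.
\end{gather*}
The space $W$ consists of the radial $u\in\mathcal D^{1,2}(\R^N)$ with $D(u)<\infty$, normed by
\[
\|u\|=\|\nabla u\|_{L^2}+\inf\{\tau>0:D(u/\tau)\le1\}.
\]
We set
\[
\I(u)=\frac12\int_{\R^N}|\nabla u|^2dx+\int\frac{D_\beta(u)}{2p_\beta}\,d\mu.
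\]
The following facts are proved in \cite[Section 3]{MaPe}, without $(A_2)$ or $(A_3)$.

\begin{proposition}\label{space}
\begin{itemize}
\item[\rm(i)] $W$ is a reflexive Banach space in which radial $C_c^\infty$ functions are dense. A subset of $W$ is bounded if and only if $\I$ is bounded on it, and $u_n\to0$ if and only if $\I(u_n)\to0$.
\item[\rm(ii)] $W\hookrightarrow L^\ell(\R^N)$ continuously for $q\le\ell\le2^*$.
\item[\rm(iii)] $\I$ is convex and $C^1$, with $\I'(u)\varphi=\int(\nabla u\cdot\nabla\varphi+h_u\varphi)\,dx$. For measurable $u$ and $\varphi$,
\[
\int_{\R^N}\phi_{\beta,u}|u|^{p_\beta-1}|\varphi|\,dx\le D_\beta(u)^{1-1/(2p_\beta)}D_\beta(\varphi)^{1/(2p_\beta)}.
\]
\item[\rm(iv)] For measurable $u$ and $|x|\le R/2$,
\[
\int_{|y|>R}I_\beta(x-y)|u(y)|^{p_\beta}dy\le CR^{-(N-\beta)/2}D_\beta(u)^{1/2}.
\]
\end{itemize}
\end{proposition}

Cutting off near the origin shows that the radial functions in $C_c^\infty(\R^N\setminus\{0\})$ are dense in $W$ as well. Hence a function in $W$ that solves one of our equations away from the origin is a solution.

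The scaling $S_\tau u(x)=\tau^\gamma u(\tau x)$, $\tau>0$, satisfies
\[
\I(S_\tau u)=\tau^s\I(u),\qquad k_{S_\tau u}(x)=\tau^{2\gamma+2}k_u(\tau x),\qquad\int|S_\tau u|^\ell=\tau^{s+\gamma(\ell-q)}\int|u|^\ell.
\]
The linear maps $S_\tau$ are locally uniformly bounded on $W$, so $(\tau,u)\mapsto S_\tau u$ is continuous by density.

To a radial function $u=u(\rho)$, $\rho=|x|$, we always associate its Emden--Fowler transform $v(t)=e^{\nu t}u(e^t)$; likewise $v_n$ corresponds to $u_n$. Then
\[
\int_{\R^N}|\nabla u|^2dx=\omega\int_\R(\dot v^2+\nu^2v^2)\,dt,\qquad\int_{\R^N}|u|^\ell dx=\omega\int_\R e^{\theta_\ell t}|v|^\ell dt.
\]
In particular $v\in H^1(\R)$ for $u\in W$, and
\begin{equation}\label{strauss}
\sup_{x\ne0}|x|^\nu|u(x)|=\|v\|_{L^\infty}\le C\|\nabla u\|_{L^2}.
\end{equation}

\subsection{An inequality on annuli}

Let $\Omega_R=\{R<|x|<2R\}$. Assumption $(A_3)$ enters only through the next lemma, a localized form of the radial estimates in \cite{MMV,MaPe}.

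\begin{lemma}\label{annulus}
Assume $(A_3)$. For each $\eps>0$ there is $C_\eps$ such that
\[
\int_{\Omega_R}|u|^qdx\le\eps\int_{\Omega_R}\big(|\nabla u|^2+k_u\big)dx+C_\eps R^{-s}
\]
for all $u\in W$ and $R>0$. The same holds with $\Omega_R$ replaced by $\{|x|>R\}$.
\end{lemma}

\begin{proof}
By scaling, let $R=1$, and put $Q=1+\int_{\Omega_1}(|\nabla u|^2+k_u)$. Choose $\alpha>1$ with $\mu([\alpha,b])>0$ and write $p=p_\alpha$. We have $I_\beta(x-y)\ge c>0$ for $x,y\in\Omega_1$, and $|u|^p\le1+|u|^{p_\beta}$ for $\beta\ge\alpha$. Therefore $\int_1^2|u|^pd\rho\le CQ^{1/2}$, and
\[
\max_{[1,2]}|u|^{(p+2)/2}\le\min_{[1,2]}|u|^{(p+2)/2}+C\int_1^2|u|^{p/2}|u'|\,d\rho\le CQ^{3/4}.
\]
It follows that $\int_{\Omega_1}|u|^q\le CQ^{\frac12+\frac{3(q-p)}{2(p+2)}}$. The exponent is less than $1$ because $4p+2-3q=2(\alpha-1)/\gamma>0$. Young's inequality gives the first assertion, and summing over dyadic annuli gives the second.
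\end{proof}

\begin{lemma}\label{weak}
Let $u_n\weak u$ in $W$.
\begin{itemize}
\item[\rm(i)] $v_n\to v$ locally uniformly, and $u_n\to u$ in $L^\ell(\R^N)$ for $q<\ell<2^*$. Under $(A_3)$ this also holds for $\ell=q$.
\item[\rm(ii)] If $\J\in C^1(W)$ is convex and $\J'(u_n)\to f$ in $W^*$, then $\J'(u)=f$ and $\J(u_n)\to\J(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Local convergence follows from Rellich's theorem. By \eqref{strauss},
\begin{equation}\label{tight}
\int_{|x|>R}|u_n|^\ell dx\le CR^{-\nu(\ell-q)},\qquad q<\ell\le2^*.
\end{equation}
For $\ell=q$ the tails are controlled by Lemma \ref{annulus}.

(ii) Convexity gives $\J(\varphi)\ge\limsup\J(u_n)+f(\varphi-u)$ for all $\varphi\in W$. Taking $\varphi=u$ and using weak lower semicontinuity, we get $\J(u_n)\to\J(u)$. Then $f$ is a subgradient of $\J$ at $u$.
\end{proof}

\section{Regularity and Pohozaev-type estimates}

We embed \eqref{P} in the family
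\begin{equation}\label{Ps}
-\Delta u+h_u=g(u):=\lambda|u|^{q-2}u+\eta|u|^{r-2}u+\iota|u|^{\sigma-2}u,
\end{equation}
where $0<\iota\le1$ and $q\le r\le\sigma\le2^*$. The symbol $\sum_\ell$ denotes the sum over the three pairs $(\ell,c_\ell)=(q,\lambda),(r,\eta),(\sigma,\iota)$. From now on, {\sl solution} means a critical point in $W$ of
\[
\Phi_{\sigma,\iota}(u)=\I(u)-\sum_\ell\frac{c_\ell}\ell\int_{\R^N}|u|^\ell dx,
\]
and $\Phi=\Phi_{2^*,1}$. If $u$ solves \eqref{Ps}, then $S_\tau u$ solves the equation with coefficients $c_\ell\tau^{-\gamma(\ell-q)}$, and its energy is multiplied by $\tau^s$.

\subsection{Behavior at the origin}

Let $u$ be a solution. By Lemma \ref{potential} in the Appendix, $h_u$ is locally bounded away from the origin. Hence $v\in W^{2,\infty}_{\rm loc}(\R)$ and
\begin{equation}\label{ode}
\ddot v=(\nu^2-V)v+H,\qquad V=\sum_\ell c_\ell e^{\theta_\ell t}|v|^{\ell-2},\qquad H=e^{(\nu+2)t}h_u(e^t).
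\end{equation}
Note that $K:=vH=e^{Nt}k_u(e^t)\ge0$.

\begin{lemma}\label{decay}
Let $u$ be a solution of \eqref{Ps}.
\begin{itemize}
\item[\rm(i)] If $0<\nu'<\nu$ and $V\le\nu^2-\nu'^2$ on $(t_1,t_2)$, then on this interval
\[
|v(t)|\le|v(t_1)|e^{-\nu'(t-t_1)}+|v(t_2)|e^{-\nu'(t_2-t)}.
\]
We allow $t_1=-\infty$, in which case the first term is absent.
\item[\rm(ii)] $u\in C^1(\R^N)$, and with $f=g(u)-h_u$,
\begin{equation}\label{volterra}
u(\rho)=u(0)-\frac1{N-2}\int_0^\rho\tau\big(1-(\tau/\rho)^{N-2}\big)f(\tau)\,d\tau.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Where $v\ne0$ we have $|v|''\ge\nu'^2|v|$, so (i) follows from the maximum principle. Since $V\to0$ as $t\to-\infty$, (i) gives $u=O(|x|^{-\eps})$ near $0$ for every $\eps>0$. By Lemma \ref{potential}, $f=O(|x|^{-1/2})$. The function $\rho^{N-1}u'+\int_0^\rho\tau^{N-1}f\,d\tau$ is constant, and the constant is $0$ because $\nabla u\in L^2$. This proves (ii).
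\end{proof}

Suppose now that $\sigma=2^*$ and $u(0)\ge0$. Let
\[
U(\rho)=u(0)\Big(1+\frac{\iota\,u(0)^{2^*-2}\rho^2}{N(N-2)}\Big)^{-\nu}
\]
be the radial solution of $-\Delta U=\iota U^{2^*-1}$ with $U(0)=u(0)$. Then
\begin{equation}\label{bubble}
\iota\int_0^\infty\tau U^{2^*-2}d\tau\le\frac{N(N-2)}2.
\end{equation}
Put $y=|u-U|$ and $f_0=\lambda|u|^{q-2}u+\eta|u|^{r-2}u-h_u$. Subtracting the formulas \eqref{volterra} for $u$ and $U$ gives
\begin{equation}\label{compare}
y(\rho)\le\int_0^\rho\tau|f_0|\,d\tau+C\iota\int_0^\rho\tau\big(U^{2^*-2}+y^{2^*-2}\big)y\,d\tau.
\end{equation}

\subsection{A local Pohozaev inequality}

For a solution $u$, set
\[
E=\frac12\dot v^2-\frac{\nu^2}2v^2+\sum_\ell\frac{c_\ell}\ell e^{\theta_\ell t}|v|^\ell,\qquad Z=\sum_\ell\frac{c_\ell\theta_\ell}\ell e^{\theta_\ell t}|v|^\ell.
\]
The functions $E$, $Z$ and $K$ are integrable on $\R$. By \eqref{ode} and Lemma \ref{decay},
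\begin{equation}\label{Edot}
\dot E=Z+H\dot v,\qquad E(-\infty)=0.
\end{equation}
Let $\kappa_\beta=\frac{N+\beta}{2p_\beta}-\nu$. By \eqref{exps}, $\kappa:=\min_{[a,b]}\kappa_\beta>0$.

\begin{lemma}\label{poh}
Every solution of \eqref{Ps} satisfies
\begin{equation}\label{locpoh}
E(t)+\kappa\int_{-\infty}^tK\le K(t)+\int_{-\infty}^tZ\qquad\text{for a.e. }t\in\R,
\end{equation}
and
\begin{equation}\label{globpoh}
\int\kappa_\beta D_\beta(u)\,d\mu=\sum_\ell\frac{c_\ell\theta_\ell}\ell\int_{\R^N}|u|^\ell dx.
\end{equation}
\end{lemma}

\begin{proof}
Let $0\le w\in C_c^\infty(\R)$ and $\chi(t)=\int_t^\infty w$. We also regard $w$ and $\chi$ as radial functions of $x$, with $t=\log|x|$. By \eqref{Edot},
\begin{equation}\label{poh1}
\int_\R wE\,dt=\int_\R\chi Z\,dt+\frac1\omega\int_{\R^N}\chi\,h_u\,(\nu u+x\cdot\nabla u)\,dx.
\end{equation}
The field $X(x)=\chi(x)x$ is smooth and compactly supported, and $\divg X=N\chi-w$. Fix $\beta$ with $D_\beta(u)<\infty$ and let $F=|u|^{p_\beta}\in C^1(\R^N)$. Regularizing the kernel, integrating by parts and symmetrizing, as in \cite[Proposition 3.1]{MV}, we get
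\begin{gather*}
\int_{\R^N}\phi_{\beta,u}\,X\cdot\nabla F\,dx=-\frac12\iint I_\beta(x-y)F(x)F(y)\,\mathcal K(x,y)\,dx\,dy,\\
\mathcal K(x,y)=\divg X(x)+\divg X(y)-(N-\beta)\frac{(x-y)\cdot(X(x)-X(y))}{|x-y|^2}.
\end{gather*}
We have
\[
2(x-y)\cdot(X(x)-X(y))=(\chi(x)+\chi(y))|x-y|^2+(\chi(x)-\chi(y))(|x|^2-|y|^2),
\]
and the last product is nonpositive because $\chi$ is radially nonincreasing. Hence
\[
\mathcal K(x,y)\ge\frac{N+\beta}2(\chi(x)+\chi(y))-w(x)-w(y).
\]
Therefore
\begin{align*}
\int_{\R^N}\chi\,\phi_{\beta,u}|u|^{p_\beta-2}u\,(\nu u+x\cdot\nabla u)\,dx
&=\int_{\R^N}\phi_{\beta,u}\Big(\nu\chi F+\frac{X\cdot\nabla F}{p_\beta}\Big)dx\\
&\le\int_{\R^N}\Big(\frac w{p_\beta}-\kappa_\beta\chi\Big)\phi_{\beta,u}F\,dx.
\end{align*}
Integrating in $\beta$ and using \eqref{poh1} yields $\int wE+\kappa\int\chi K\le\int wK+\int\chi Z$. Since $w$ is arbitrary, Fubini's theorem gives \eqref{locpoh}.

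For \eqref{globpoh}, take $w=w_0(\cdot-j)$ with $\int w_0=1$ and let $j\to\infty$ in \eqref{poh1}. The left-hand side tends to $0$, while $\mathcal K$ stays uniformly bounded and tends pointwise to $N+\beta$. Dominated convergence finishes the proof.
\end{proof}

\subsection{An exterior estimate}

\begin{lemma}\label{exterior}
Assume $(A_3)$. If $u$ is a solution of \eqref{Ps} and $|g(u)u|\le\Lambda|u|^q$ for $|x|\ge R$, then
\[
\int_{|x|>2R}\big(|\nabla u|^2+k_u+|u|^q\big)dx\le C_\Lambda\Big(\int_{\Omega_R}|u|^qdx+R^{-s}\Big).
\]
\end{lemma}

\begin{proof}
Test with $\zeta^2u$, where $\zeta$ is radial, $0\le\zeta\le1$, $\zeta=0$ on $B_R$, $\zeta=1$ outside $B_{2R}$, and $|\nabla\zeta|\le2/R$. This gives
\[
\int_{|x|>2R}\Big(\frac12|\nabla u|^2+k_u\Big)dx\le8R^{-2}\int_{\Omega_R}u^2dx+\Lambda\int_{|x|>R}|u|^qdx.
\]
Now use $R^{-2}u^2\le|u|^q+R^{-2\gamma-2}$ on $\Omega_R$, and apply Lemma \ref{annulus} on $\{|x|>2R\}$ with $\eps$ small.
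\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}

In Sections \ref{sub1} and \ref{sub2} we fix $\lambda\in\R$, $\eta\ge0$ and $r\in(q,2^*)$, and assume that either $(A_3)$ holds or $\lambda\le0$. Lemma \ref{weak}(ii) will be applied to $\J(u)=\I(u)+\frac{\lambda^-}q\int|u|^q$, where $\lambda^\pm=\max\{\pm\lambda,0\}$.

\subsection{Minimax solutions of subcritical problems}\label{sub1}

Call $(\sigma,\iota)$ {\sl admissible} if $r\le\sigma<2^*$ and $0<\iota\le1$, with $\iota=1$ in case $\eta=0$.

\begin{proposition}\label{minimax}
For each $L>0$ there is $C_L$ such that, for every admissible pair, \eqref{Ps} has a solution $u$ with $L\le\Phi_{\sigma,\iota}(u)\le C_L$ and $\|u\|\le C_L$.
\end{proposition}

\begin{proof}
{\it Step 1: a set of finite genus.} Let $\Sigma$ be the set of $u\in W$ such that $\I(u)=2L$ and $\Phi_{\sigma,\iota}(u)\le L$ for some admissible pair. It is bounded, and its elements satisfy
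\[
L\le\lambda^+\int|u|^q+(\eta+1)\int|u|^r+\int|u|^{2^*}.
\]
Along a bounded sequence with $\|v_n\|_{L^\infty}\to0$ the right-hand side tends to $0$, by Lemma \ref{weak}(i) and $\int|u_n|^{2^*}\le\omega\|v_n\|_{L^\infty}^{2^*-2}\int v_n^2$. Hence $\|v\|_{L^\infty}\ge3\delta$ on $\Sigma$ for some $\delta>0$.

The transforms of the elements of $\Sigma$ are bounded in $H^1(\R)$. So there is $\tau>0$ such that each of them oscillates by at most $\delta$ on intervals of length $\tau$, and the sums $\sum_{j\in\Z}v(j\tau)^2$ are uniformly bounded. Consequently, for some fixed $d\ge1$ and every $u\in\Sigma$, at least one and at most $d$ of the numbers
\[
a_j(u)=\sgn v(j\tau)\,\big(|v(j\tau)|-\delta\big)^+,\qquad j\in\Z,
\]
are nonzero. Using the classical moment curve, define
\[
\Theta:W\to\R^d,\qquad\Theta(u)=\sum_{j\in\Z}a_j(u)\,(1,j,\dots,j^{d-1}).
\]
Near any point of $W$ only finitely many indices contribute, so $\Theta$ is continuous. It is odd, and it does not vanish on $\Sigma$ because Vandermonde matrices are invertible.

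{\it Step 2: the minimax level.} Let $\B$ be the closed unit ball of a $(d+1)$-dimensional space of radial $C_c^\infty$ functions. For $\xi\in\partial\B$, $T\ge1$ and all admissible pairs,
\[
\Phi_{\sigma,\iota}(S_T\xi)\le CT^s-c_0T^{s+\gamma(r-q)},\qquad c_0>0.
\]
Fix $T$ so large that $\Phi_{\sigma,\iota}(S_T\xi)<0$ and $\I(S_T\xi)>2L$ on $\partial\B$. Let $\Gamma$ be the set of odd continuous maps $\psi:\B\to W$ with $\psi=S_T$ on $\partial\B$, and put
\[
c=\inf_{\psi\in\Gamma}\max_{\B}\,\Phi_{\sigma,\iota}\circ\psi.
\]
The choice $\psi=S_T$ bounds $c$ from above independently of $(\sigma,\iota)$.

For $\psi\in\Gamma$, the set $O=\{\xi\in\B:\I(\psi(\xi))<2L\}$ is a bounded open symmetric neighborhood of $0$. By the Borsuk--Ulam theorem, $\Theta(\psi(\xi))=0$ for some $\xi\in\partial O$. Then $\I(\psi(\xi))=2L$ and $\psi(\xi)\notin\Sigma$, so $\Phi_{\sigma,\iota}(\psi(\xi))>L$. Thus $c\ge L$.

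{\it Step 3: a bounded Palais--Smale sequence.} Following \cite{Je,HIT}, consider on $\R\times W$ the $C^1$ functional
\[
\Psi(z,u)=\Phi_{\sigma,\iota}(S_{e^z}u)=e^{sz}\I(u)-\sum_\ell\frac{c_\ell}\ell e^{(s+\gamma(\ell-q))z}\int|u|^\ell,
\]
which is invariant under $(z,u)\mapsto(z,-u)$. Let $0<\eps<c/2$ and take $\psi\in\Gamma$ with $\max\Phi_{\sigma,\iota}\circ\psi\le c+\eps$. Within distance $2\sqrt\eps$ of $\{0\}\times\psi(\B)$ there is a point where $|\Psi-c|\le2\eps$ and $\|\Psi'\|<8\sqrt\eps$.

Indeed, otherwise the equivariant deformation lemma \cite[Lemma 3.1]{Wi} would give a continuous map $(z,\psi_1):\B\to\R\times W$ with $z$ even, $\psi_1$ odd, $(z,\psi_1)=(0,S_T)$ on $\partial\B$, and $\Psi(z,\psi_1)\le c-\eps$. The map $\xi\mapsto S_{e^{z(\xi)}}\psi_1(\xi)$ would belong to $\Gamma$, contradicting the definition of $c$.

Letting $\eps\to0$ gives points $(z_n,\varphi_n)$ with $z_n\to0$. The functions $u_n=S_{e^{z_n}}\varphi_n$ satisfy $\Phi_{\sigma,\iota}(u_n)\to c$ and $\Phi_{\sigma,\iota}'(u_n)\to0$. Evaluating $\Psi-s^{-1}\partial_z\Psi$ at $(z_n,\varphi_n)$, we also get
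\[
\frac{\gamma(r-q)}{rs}\,\eta\int|u_n|^r+\frac{\gamma(\sigma-q)}{\sigma s}\,\iota\int|u_n|^\sigma\to c.
\]
For large $n$ this bounds $\eta\int|u_n|^r+\iota\int|u_n|^\sigma$, and hence $\int_{B_1}|u_n|^q$, independently of the admissible pair. Therefore
\[
\I(u_n)\le C+\lambda^+\int_{|x|>1}|u_n|^qdx.
\]
If $\lambda>0$, the last term is absorbed by Lemma \ref{annulus}. So $\|u_n\|\le C_L$ for large $n$, and $u_n\weak u$ along a subsequence. By Lemma \ref{weak}(i), $\J'(u_n)$ converges in $W^*$ to $g(u)+\lambda^-|u|^{q-2}u$. By Lemma \ref{weak}(ii), $u$ is a solution with energy $c$.
\end{proof}

\subsection{Compactness at all energy levels}\label{sub2}

\begin{proposition}\label{compact}
For each $M>0$ there is $\iota_M\in(0,1]$ with the following property. Let $\iota\in(0,1]$, and let $u_n$ solve \eqref{Ps} with $\sigma=\sigma_n\to2^*$ and $\|u_n\|\le M$. Suppose that {\rm(a)} or {\rm(b)} of Theorem \ref{th1} holds, or that $\iota\le\iota_M$. Then, along a subsequence, $u_n\weak u$, where $u$ solves \eqref{Ps} with $\sigma=2^*$, and $\Phi_{\sigma_n,\iota}(u_n)\to\Phi_{2^*,\iota}(u)$.
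\end{proposition}

\begin{proof}
We may assume $u_n\weak u$. By \eqref{strauss}, $|v_n|\le M_1$ for some $M_1=M_1(M)\ge1$. Put $\bar r=r$ if $\eta>0$ and $\bar r=q$ if $\eta=0$, and let $\theta=\theta_{\bar r}$. Fix $\nu'\in(0,\nu)$. In cases (a) and (b) we have $\theta<\nu$, and we require $\nu'>\theta$. Set
\[
\eps_0=\frac{\nu^2-\nu'^2}2,\qquad\iota_M=\min\{1,\eps_0M_1^{2-2^*}\},\qquad\delta=\min\{1,\eps_0^{1/(r-2)}\}.
\]
Choose $T>0$ such that, on $(-\infty,-T]$, we have $|v|\le\delta/2$ and the first two terms of $V_n$ add up to at most $\eps_0$. The third term is at most $\iota|v_n|^{\sigma_n-2}$ there. Thus, for $t\le-T$,
\begin{equation}\label{Vsmall}
V_n(t)\le\nu^2-\nu'^2\qquad\text{if }\iota\le\iota_M\text{ or }|v_n(t)|\le\delta.
\end{equation}

{\it Step 1: in cases {\rm(a)} and {\rm(b)}, $|v_n|<\delta$ on $(-\infty,-T]$ for large $n$.} Otherwise, along a subsequence, we can define
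\[
t_n=\max\{t\le-T:|v_n(t)|\ge\delta\},
\]
and $t_n\to-\infty$ by local uniform convergence. Lemma \ref{decay}(i) on $(t_n,-T)$ gives
\[
|v_n(t)|\le C\big(e^{-\nu'(t-t_n)}+e^{\nu't}\big)\le Ce^{-\nu'(t-t_n)},\qquad t_n\le t\le t_n/2+1.
\]
Also $v_n\ddot v_n\ge0$ on $(t_n,-T)$. Multiplying by the square of a cutoff, we get $\int_{t-1}^t\dot v_n^2\le C\int_{t-2}^{t+1}v_n^2$ for $t_n+2\le t\le t_n/2$. Together with the $H^1$ bound, this gives
\begin{equation}\label{neck}
\int_{t-1}^t(v_n^2+\dot v_n^2)\le C\min\{1,e^{-2\nu'(t-t_n)}\},\qquad t\le t_n/2.
\end{equation}
In particular there is $\tau_n\in[t_n/2-1,t_n/2]$ such that
\begin{equation}\label{upper}
E_n(\tau_n)\le C\big(v_n(\tau_n)^2+\dot v_n(\tau_n)^2\big)\le Ce^{\nu't_n}.
\end{equation}

We now bound $E_n(\tau_n)$ from below. Let $\vartheta_0>\theta_q$ be as in Lemma \ref{potential}. Choose $\vartheta\in(\theta,\nu')$ with $\vartheta\le\vartheta_0$, and also $\vartheta\le\theta_q$ if $\eta>0$. The term of $Z_n$ with exponent $\sigma_n$ is nonnegative, so \eqref{Edot} and Lemma \ref{potential} give
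\[
\dot E_n\ge c\,e^{\theta t}|v_n|^{\bar r}-Ce^{\vartheta t}\big(|v_n|+|\dot v_n|\big),\qquad t\le0,
\]
with $c>0$. The $H^1$ bound implies $|v_n|\ge\delta/2$ on an interval of fixed length ending at $t_n$. So the first term has integral at least $c'e^{\theta t_n}$ over $(-\infty,\tau_n)$. Summing \eqref{neck} over unit intervals and using $0<\vartheta<\nu'$, we see that the second term contributes $O(e^{\vartheta t_n})$. With \eqref{upper} we obtain
\[
c'e^{\theta t_n}\le Ce^{\vartheta t_n}+Ce^{\nu't_n}.
\]
This is impossible, since $\theta<\vartheta<\nu'$ and $t_n\to-\infty$.

{\it Step 2: passage to the limit.} In all cases, \eqref{Vsmall} and Lemma \ref{decay}(i) now give $|v_n(t)|\le Ce^{\nu't}$ for $t\le-T$. Together with \eqref{tight} and local uniform convergence, this shows that $u_n\to u$ in $L^{2^*}\cap L^r$.

Along a subsequence, $|u_n|\le\bar u$ for some $\bar u\in L^r\cap L^{2^*}$. By dominated convergence, $|u_n|^{\sigma_n-2}u_n\to|u|^{2^*-2}u$ in $L^{r/(r-1)}(\{\bar u\le1\})$ and in $L^{2^*/(2^*-1)}(\{\bar u>1\})$, hence in $W^*$. Similarly $\int|u_n|^{\sigma_n}\to\int|u|^{2^*}$. Lemma \ref{weak} completes the proof.
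\end{proof}

\subsection{A priori bounds}

In this subsection $\sigma=2^*$ and $\iota=1$, and we allow $r=q$. No bound on the energy is assumed.

\begin{proposition}\label{universal}
Assume $(A_3)$, $q\le r<2^*$ and $|\lambda|+\eta\le\Lambda$. Every solution of \eqref{P} satisfies
\[
\sup_{x\ne0}|x|^\nu|u(x)|+D(u)+\int_{\R^N}\big(|u|^q+|u|^r\big)dx\le C_\Lambda.
\]
\end{proposition}

\begin{proof}
Put
\[
Q=\dot v^2+v^2+|v|^{2^*},\qquad Y=e^{\theta_qt}|v|^q+e^{\theta_rt}|v|^r.
\]
Since $\theta_{2^*}=0$, we have $|Z|\le CY$. By Young's inequality, $E\ge c_0Q-C-CY$ with $c_0>0$.

Let $c=\min\{\kappa/2,\theta_r,\nu\}$. For $t_0\in\R$, put $w(t)=e^{-c|t-t_0|}$ and $\chi(t)=\int_t^\infty w$. Then $w/c\le\chi\le2/c$, and $\chi=w/c$ on $[t_0,\infty)$. In particular $\kappa\chi-w\ge\kappa\chi/2$. Multiplying \eqref{locpoh} by $w$ and integrating, we obtain
\begin{equation}\label{weighted}
\int_\R wQ+\int_\R\chi K\le C+C\int_\R\chi Y,
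\end{equation}
with $C$ independent of $t_0$.

First take $t_0=0$. For $t\le0$, since $\theta_q\ge\theta_r\ge c$,
\begin{equation}\label{left}
Y\le w\,(|v|^q+|v|^r)\le w\,(\eps Q+C_\eps).
\end{equation}
For $t\ge0$, the inequality $|u|^r\le\eps|u|^{2^*}+C_\eps|u|^q$ gives $Y\le\eps Q+C_\eps e^{\theta_qt}|v|^q$. On each interval $[j\log2,(j+1)\log2]$, $j\ge0$, the weight $w$ varies by a bounded factor. Applying Lemma \ref{annulus} on these intervals and summing, we find for every $\eps'>0$ that
\[
\int_0^\infty w\,e^{\theta_qt}|v|^q\le\eps'\int_0^\infty w\,(Q+K)+C_{\eps'}.
\]
Choose $\eps$ and then $\eps'$ small. The terms containing $Q$ and $K$ are finite and can be absorbed in \eqref{weighted}. Together with \eqref{left}, this gives
\[
\int_\R e^{-c|t|}Q+\int_{-\infty}^0(K+Y)\le C.
\]
Hence $v(t)^2\le Ce^{c|t|}$. Since $c\le\nu$, it follows that $|u|\le C$ for $|x|\ge1/2$. Lemma \ref{exterior} with $R=1/2$ now bounds $\int_{|x|>1}(k_u+|u|^q)$, and therefore $\int_{|x|>1}|u|^r$ as well. Thus $D(u)+\int_\R Y\le C$.

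Finally, return to \eqref{weighted} with arbitrary $t_0$. Its right-hand side is now bounded, so $\int_{t_0}^{t_0+1}(v^2+\dot v^2)\le C$ for all $t_0$. This bounds $\|v\|_{L^\infty}$.
\end{proof}

\begin{proposition}\label{bounded}
If, in addition, $r\le2^*-1$, then every solution of \eqref{P} satisfies $\|u\|\le C_\Lambda$.
\end{proposition}

\begin{proof}
We may assume $u(0)\ge0$ and use \eqref{compare}. Here $\vartheta_0>\theta_q\ge\nu$, so Proposition \ref{universal} and Lemma \ref{potential} give
\[
\int_0^1\tau|h_u|\,d\tau\le C\int_0^1\tau^{\vartheta_0-\nu-1}d\tau\le C.
\]
Since $q-1\le r-1\le2^*-2$, we also have
\[
|u|^{q-1}+|u|^{r-1}\le C\big(1+U^{2^*-2}+y^{2^*-2}\big).
\]
By \eqref{bubble} and \eqref{compare}, the function $z=1+y$ satisfies
\[
z(\rho)\le C_1+C_1\int_0^\rho\tau\big(U^{2^*-2}+z^{2^*-2}\big)z\,d\tau,\qquad0\le\rho\le1,
\]
with $C_1\ge1$ independent of $u$.

Put $M=C_1e^{C_1N^2}$ and choose $\rho_0\in(0,1]$ with $\rho_0^2M^{2^*-2}\le1$. If $\rho\le\rho_0$ and $z\le M$ on $[0,\rho]$, then Gronwall's inequality and \eqref{bubble} give $z<M$ on $[0,\rho]$. Since $z(0)=1$, continuity yields $|u-U|\le M$ on $B_{\rho_0}$.

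The integral $\int U^{2^*}$ is bounded by a dimensional constant, so $\int_{B_{\rho_0}}|u|^{2^*}\le C$. Outside $B_{\rho_0}$, Proposition \ref{universal} gives $|u|^{2^*}\le C|u|^q$. Hence $u$ is bounded in $L^q\cap L^r\cap L^{2^*}$. Testing \eqref{P} with $u$ bounds $\int|\nabla u|^2+D(u)$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{th1}]
Suppose that (a) or (b) holds, and let $L>0$. Apply Proposition \ref{minimax} with $\iota=1$ and $\sigma_n\nearrow2^*$, and then Proposition \ref{compact}. We obtain a solution of \eqref{P} with $\Phi(u)\ge L$. Since $L$ is arbitrary and $\Phi$ is bounded on bounded sets, the solutions form an unbounded set.

Suppose that neither holds. If $\eta>0$, then $r\le2^*-1$ and Proposition \ref{bounded} applies. If $\eta=0$ and $\lambda>0$, then $q\le2^*-1$, and it applies with $r$ replaced by $q$. If $\eta=0$ and $\lambda\le0$, then \eqref{globpoh} forces $u=0$.
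\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Apply Propositions \ref{minimax} and \ref{compact} with $1$ in place of $\eta$. Put $L_1=1$, $L_{j+1}=C_{L_j}+1$ and $M=\max_{j\le m}C_{L_j}$. For every $\iota\le\iota_M$, equation \eqref{Ps} with coefficients $(\lambda,1,\iota)$ and $\sigma=2^*$ has solutions $u_1,\dots,u_m$ whose energies lie in the disjoint intervals $[L_j,C_{L_j}]$.

Given $\eta\ge\eta_m:=\iota_M^{-(r-q)/(2^*-q)}$, take $\tau=\eta^{-1/(\gamma(r-q))}$ and $\iota=\tau^{\gamma(2^*-q)}\le\iota_M$. The functions $\pm S_\tau u_j$ solve \eqref{P}, and their energies are those of the $u_j$ multiplied by $\tau^s$.
\end{proof}

\section{Proof of Theorems \ref{th3} and \ref{th4}}

Both proofs examine solutions that tend weakly to zero, at the scale on which their $L^q$ mass is carried. We assume $(A_3)$ and $q<r<2^*$.

\subsection{Rescaled solutions}

\begin{lemma}\label{rescale}
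Let $(u_n)$ be bounded in $W$, where $u_n$ solves \eqref{Ps} with $\iota=1$, $\sigma_n\in[r,2^*]$, $\lambda_n\to\lambda$ and $\eta_n$ bounded. Suppose that $R_n\to\infty$ and that $\w u_n=S_{R_n}u_n$ is bounded in $L^q$. Then a subsequence of $(\w u_n)$ converges locally uniformly in $\R^N\setminus\{0\}$ to a function $\w u$ that solves \eqref{eig} there, and
\[
\int_{\R^N}|\w u|^qdx+D(\w u)+\int_{|x|>1}|\nabla\w u|^2dx<\infty.
\]
If $\w u=0$, then $D(\w u_n)\to0$ and $\int_{|x|>1}(|\w u_n|^q+|\w u_n|^r)\,dx\to0$.
\end{lemma}

\begin{proof}
The function $\w u_n$ solves an equation of the form \eqref{Ps} with right-hand side
\[
\big(\lambda_n+\eta_n|u_n(R_nx)|^{r-q}+|u_n(R_nx)|^{\sigma_n-q}\big)|\w u_n|^{q-2}\w u_n.
\]
By \eqref{strauss}, the factor in parentheses tends to $\lambda$ uniformly on $\{|x|\ge R\}$ for each $R>0$. Thus Lemma \ref{exterior} gives, for $n\ge n(R)$ and with $C$ independent of $R$,
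\begin{equation}\label{ext}
\int_{|x|>2R}\big(|\nabla\w u_n|^2+k_{\w u_n}+|\w u_n|^q\big)dx\le C\Big(\int_{\Omega_R}|\w u_n|^qdx+R^{-s}\Big).
\end{equation}
Combining this with Lemma \ref{local}(i), we get $D(\w u_n)\le CD(\w u_n)^{1/2}+C$, so $D(\w u_n)$ is bounded. The radial functions $\w u_n$ are bounded in $H^1$ on compact annuli, which gives the convergent subsequence. The properties of $\w u$ follow from lower semicontinuity and Lemma \ref{local}(ii).

Suppose $\w u=0$. Then $\w u_n\to0$ in $L^\ell_{\rm loc}(\R^N)$ for $\ell<q$, so $\int_{B_{2R}}k_{\w u_n}\to0$ by Lemma \ref{local}(i). The right-hand side of \eqref{ext} tends to $CR^{-s}$. Letting $R\to\infty$, we obtain $D(\w u_n)\to0$ and $\int_{|x|>1}|\w u_n|^q\to0$. Finally, the gradient bound in \eqref{ext} makes $\w u_n$ uniformly bounded on $\{|x|\ge1\}$, which gives the claim for the exponent $r$.
\end{proof}

\subsection{Existence and nonexistence}

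\begin{proof}[Proof of Theorem \ref{th3}]
Take the solutions $u_n\ne0$ given by Proposition \ref{minimax} for $L=1$, $\iota=1$ and $\sigma_n\nearrow2^*$. We may assume $u_n\weak u$. By Lemmas \ref{weak}(i) and \ref{local}(ii), $u$ solves \eqref{P} away from the origin, and hence is a solution. It remains to exclude $u=0$.

If $u=0$, then $R_n=(\int|u_n|^q)^{-1/s}\to\infty$, and $\w u_n=S_{R_n}u_n$ satisfies $\int|\w u_n|^q=1$. Since $\lambda>0$, identity \eqref{globpoh} for $\w u_n$ gives $D(\w u_n)\ge c>0$. So the limit $\w u$ in Lemma \ref{rescale} is nonzero. We show that its singularity at the origin is removable.

By Kato's inequality, $z=|\w u|$ satisfies $-\Delta z\le\lambda z^{q-1}$ in $\R^N\setminus\{0\}$. Let $\zeta_\eps(x)=\zeta(x/\eps)$, where $\zeta$ is smooth, $0\le\zeta\le1$, $\zeta=0$ on $B_1$ and $\zeta=1$ outside $B_2$. Because $q\ge N/(N-2)$,
\[
\int z\big(|\nabla\zeta_\eps|+|\Delta\zeta_\eps|\big)dx\le C\|z\|_{L^{N/(N-2)}(B_{2\eps})}\to0.
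\]
Hence the differential inequality holds in $\mathcal D'(\R^N)$, and $z-\lambda I_2\star(z^{q-1}\mathbf 1_{B_1})$ is subharmonic in $B_1$.

Consequently, if $z\in L^\ell_{\rm loc}(\R^N)$ with $\ell\ge q$, then $z\in L^{\ell_1}_{\rm loc}(\R^N)$ whenever $1\le\ell_1\le\infty$ and $1/\ell_1>(q-1)/\ell-2/N$. The available decrease of $1/\ell$ is at least $2/N-(q-2)/q$, which is positive as $q<2^*$. After finitely many steps we find that $z$ is bounded near $0$.

Now test the equation with $\zeta_\eps^2\varphi^2\w u$, where $\varphi\in C_c^\infty$ equals $1$ on $B_1$. Since $\int|\nabla\zeta_\eps|^2\to0$, this gives $\nabla\w u\in L^2(B_1)$. Thus $\w u\in W\setminus\{0\}$ solves \eqref{eig}, contrary to the assumption on $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Suppose that $u_n\ne0$ solve \eqref{P} with $\lambda_n\to0$ and $\eta_n\to0$. They are bounded in $W$ by Proposition \ref{bounded}, and $D(u_n)\to0$ by \eqref{globpoh}. Hence $u_n\weak0$, and $u_n\to0$ in $L^q\cap L^r$. We can therefore choose $R_n\to\infty$ such that $\w u_n=S_{R_n}u_n$ satisfies
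\begin{equation}\label{norm}
\int_{\R^3}\big(|\w u_n|^q+|\w u_n|^r\big)dx=1.
\end{equation}
The coefficients $\lambda_n$, $\w\eta_n$, $\iota_n$ in the equation for $\w u_n$ all tend to $0$. So \eqref{globpoh} gives $D(\w u_n)\to0$, and the limit in Lemma \ref{rescale} vanishes by Fatou's lemma. In particular $\w u_n(1)\to0$, and the part of the integral \eqref{norm} outside $B_1$ tends to $0$.

Assume $\w u_n(0)\ge0$, and let $U_n$, $y_n$, $f_{0,n}$ be the functions in \eqref{compare} associated with $\w u_n$. Since $q<r<3$, the function $\psi=|x|^{-1}\mathbf 1_{B_1}$ belongs to $L^q\cap L^r$. By Lemma \ref{local}(i), $D_\beta(\psi)\le C$. H\"older's inequality and Proposition \ref{space}(iii) give
\begin{align*}
\eps_n:=\int_0^1\tau|f_{0,n}|\,d\tau&=\frac1\omega\int_{\R^3}\psi|f_{0,n}|\,dx\\
&\le C(|\lambda_n|+\w\eta_n)+C\int\big(D_\beta(\w u_n)^{1/2}+D_\beta(\w u_n)\big)d\mu\to0.
\end{align*}
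As long as $y_n\le1$, inequalities \eqref{bubble} and \eqref{compare} and Gronwall's inequality give $y_n\le C\eps_n$. By continuity, this holds on all of $[0,1]$ for large $n$. Hence $U_n(1)\to0$. Since $\rho\,U_n(\rho)$ is nondecreasing,
\[
|\w u_n|\le\big(U_n(1)+C\eps_n\big)\psi\quad\text{in }B_1.
\]
So the part of the integral \eqref{norm} over $B_1$ also tends to $0$, a contradiction.
\end{proof}

\section{Appendix: estimates for the superposed Hartree term}

\begin{lemma}\label{potential}
There is $\vartheta_0>\theta_q$ with the following property. If $|u(x)|\le M|x|^{-\nu}$ and $D(u)\le M$, then $h_u$ is locally bounded in $\R^N\setminus\{0\}$ and
\[
|x|^{\nu+2}|h_u(x)|\le C_M|x|^{\vartheta_0},\qquad0<|x|\le1.
\]
If, moreover, $u=O(|x|^{-\eps})$ near $0$ for every $\eps>0$, then $h_u=O(|x|^{-1/2})$ near $0$.
\end{lemma}

\begin{proof}
By \eqref{exps}, we can fix $\eps_1>0$ so small that, for all $\beta\in[a,b]$,
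\begin{gather*}
e_\beta:=\max\{\nu p_\beta,\beta+\eps_1\}\le N-\eps_1,\\
\theta_{p_\beta}+\beta-e_\beta=\min\{N+\beta-2\nu p_\beta,\ \theta_{p_\beta}-\eps_1\}\ge\theta_q+\eps_1=:\vartheta_0.
\end{gather*}
The semigroup property of the Riesz potentials gives $I_\beta\star|\cdot|^{-e_\beta}\le C|x|^{\beta-e_\beta}$. On $B_R$ we have $|u|^{p_\beta}\le C_{M,R}|x|^{-e_\beta}$. Using Proposition \ref{space}(iv) outside $B_R$, we obtain
\[
\phi_{\beta,u}(x)\le C_{M,R}\big(|x|^{\beta-e_\beta}+D_\beta(u)^{1/2}\big),\qquad0<|x|\le R/2.
\]
Since $\int D_\beta(u)^{1/2}d\mu\le CM^{1/2}$, local boundedness follows. For $|x|\le1$,
\[
|x|^{\nu+2}\phi_{\beta,u}|u|^{p_\beta-1}\le C_M|x|^{\theta_{p_\beta}}\phi_{\beta,u}\le C_M\big(1+D_\beta(u)^{1/2}\big)|x|^{\vartheta_0},
\]
and integration in $\beta$ gives the stated estimate.

For the last assertion, take $\eps p_b<\min\{a,1/2\}$. The contribution of $B_2$ to $\phi_{\beta,u}$ is then bounded on $B_1$, uniformly in $\beta$, and $|u|^{p_\beta-1}=O(|x|^{-1/2})$.
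\end{proof}

\begin{lemma}\label{local}
Let $\ell_0=\max_{\beta\in[a,b]}2Np_\beta/(N+\beta)$, so that $\ell_0<q$ by \eqref{exps}.
\begin{itemize}
\item[\rm(i)] For measurable $u$ and $R>0$,
\[
D_\beta(u\mathbf 1_{B_R})\le C_R\|u\|_{L^{\ell_0}(B_R)}^{2p_\beta},\qquad\int_{B_R}k_u\,dx\le D(u)^{1/2}D(u\mathbf 1_{B_R})^{1/2}.
\]
\item[\rm(ii)] Let $u_n$ be continuous on $\R^N\setminus\{0\}$, with $\int|u_n|^q+D(u_n)$ bounded. If $u_n\to u$ locally uniformly in $\R^N\setminus\{0\}$, then $h_{u_n}\to h_u$ in the same sense.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first estimate follows from H\"older's inequality and the Hardy--Littlewood--Sobolev inequality, whose constant is bounded for $\beta\in[a,b]$. The second is the Cauchy--Schwarz inequality for the positive definite kernels $I_\beta$.

(ii) By Fatou's lemma, $u\in L^q$ and $D(u)<\infty$. Let $\mathcal C\subset\R^N\setminus\{0\}$ be compact, and let $\mathcal C'\subset\R^N\setminus\{0\}$ be a compact neighborhood of it. For large $R$, split the integral defining $\phi_{\beta,u_n}-\phi_{\beta,u}$ on $\mathcal C$ over $\mathcal C'$, $B_R\setminus\mathcal C'$ and $\R^N\setminus B_R$.

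Since $p_b<q$, we have $|u_n|^{p_\beta}\to|u|^{p_\beta}$ in $L^\infty(\mathcal C')$ and in $L^1(B_R)$, uniformly in $\beta$. So the first two parts tend to $0$ uniformly on $\mathcal C\times[a,b]$. By Proposition \ref{space}(iv), the supremum over $\mathcal C$ of the third part has $\mu$-integral at most $CR^{-(N-b)/2}$. Hence
\[
\int\sup_{\mathcal C}|\phi_{\beta,u_n}-\phi_{\beta,u}|\,d\mu\to0.
\]
The same splitting shows that $\int\sup_{\mathcal C}\phi_{\beta,u}\,d\mu<\infty$. As $|u_n|^{p_\beta-2}u_n\to|u|^{p_\beta-2}u$ uniformly on $\mathcal C\times[a,b]$, the conclusion follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABP} F.~V. Atkinson, H.~Brezis and L.~A. Peletier, Nodal solutions of elliptic equations with critical Sobolev exponents, {\it J. Differential Equations} 85 (1990), 151--170.

\bibitem{BN} H.~Brezis and L.~Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, {\it Comm. Pure Appl. Math.} 36 (1983), 437--477.

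\bibitem{DS} G.~Devillanova and S.~Solimini, Concentration estimates and multiple solutions to elliptic problems at critical growth, {\it Adv. Differential Equations} 7 (2002), 1257--1280.

\bibitem{HIT} J.~Hirata, N.~Ikoma and K.~Tanaka, Nonlinear scalar field equations in $\R^N$: mountain pass and symmetric mountain pass approaches, {\it Topol. Methods Nonlinear Anal.} 35 (2010), 253--276.

\bibitem{IR} I.~Ianni and D.~Ruiz, Ground and bound states for a static Schr\"odinger--Poisson--Slater problem, {\it Commun. Contemp. Math.} 14 (2012), 1250003.

\bibitem{Je} L.~Jeanjean, Existence of solutions with prescribed norm for semilinear elliptic equations, {\it Nonlinear Anal.} 28 (1997), 1633--1659.

\bibitem{Jo} C.~K.~R.~T. Jones, Radial solutions of a semilinear elliptic equation at a critical exponent, {\it Arch. Rational Mech. Anal.} 104 (1988), 251--270.

\bibitem{LL} C.~Lei and Y.~Lei, Ground state solutions of the Schr\"odinger--Poisson--Slater equation with double critical exponents, {\it Publ. Mat.} 69 (2025), 473--509.

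\bibitem{LZH} Z.~Liu, Z.~Zhang and S.~Huang, Existence and nonexistence of positive solutions for a static Schr\"odinger--Poisson--Slater equation, {\it J. Differential Equations} 266 (2019), 5912--5941.

\bibitem{MMP} A.~J. Marinho, C.~Mercuri and K.~Perera, New solutions to Schr\"odinger--Poisson--Slater equations in Coulomb--Sobolev spaces, arXiv:2602.12784.

\bibitem{MaPe} A.~J. Marinho and K.~Perera, Solutions to critical equations with a superposition of nonlocal Hartree-type nonlinearities, arXiv:2606.05592.

\bibitem{MMV} C.~Mercuri, V.~Moroz and J.~Van Schaftingen, Groundstates and radial solutions to nonlinear Schr\"odinger--Poisson--Slater equations at the critical frequency, {\it Calc. Var. Partial Differential Equations} 55 (2016), Art.~146.

\bibitem{MePe} C.~Mercuri and K.~Perera, Variational methods for scaled functionals with applications to the Schr\"odinger--Poisson--Slater equation, arXiv:2411.15887.

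\bibitem{MV} V.~Moroz and J.~Van Schaftingen, Groundstates of nonlinear Choquard equations: existence, qualitative properties and decay asymptotics, {\it J. Funct. Anal.} 265 (2013), 153--184.

\bibitem{Pe} K.~Perera, A unifying zero-mass equation, arXiv:2609.26585.

\bibitem{PS} K.~Perera and K.~Silva, On the $N$-dimensional Schr\"odinger--Poisson--Slater equation \`a la Brezis--Nirenberg, arXiv:2505.07146.

\bibitem{Ru} D.~Ruiz, On the Schr\"odinger--Poisson--Slater system: behavior of minimizers, radial and nonradial cases, {\it Arch. Ration. Mech. Anal.} 198 (2010), 349--368.

\bibitem{Wi} M.~Willem, {\it Minimax Theorems}, Birkh\"auser, Boston, 1996.

\end{thebibliography}

\end{document}
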